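\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\CE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\smallskip\noindent{\it #1}}
\title{\bf The exact number of positive separable solutions\\ of a planar quasilinear equation with source reaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\noindent{\small{\bf Abstract} We classify the positive solutions $r^{-\beta}\omega(\sigma)$ of
${\rm div}(|DU|^{p-2}DU)+U^q-c|x|^{-p}U^{p-1}=0$ in $\mathbb R^2\setminus\{0\}$, for all $p>1$, $q>p-1$ and $c\in\mathbb R$.
The period function of the equation for $\omega$ is increasing if $p\geq2$, or if $p<2$ and $c$ does not exceed an explicit threshold. Otherwise it has exactly one critical point, a nondegenerate minimum. This answers, for this equation, a question of Bidaut-V\'eron, Jazar and V\'eron. When $p<2$ the number of solutions, up to rotations, grows like $c^{1/p}$, while the previously known family grows like $c^{1/2}$.}

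\section{Introduction}

Homogeneous solutions are the models for the isolated singularities of Lane--Emden equations, both semilinear \cite{GS} and quasilinear \cite{SZ}. For the $p$-Laplacian their angular part satisfies an equation which in general is not variational. Its solutions have been obtained by degree theory in cones \cite{PV}, and by phase plane analysis in dimension $2$ by Bidaut-V\'eron, Jazar and V\'eron \cite{BJV}. The latter authors consider
\begin{equation}\label{pde}
{\rm div}\left(|DU|^{p-2}DU\right)+|U|^{q-1}U-\frac{c}{|x|^p}|U|^{p-2}U=0\quad\text{in }\mathbb R^2\setminus\{0\}.
\end{equation}
Throughout this paper $p>1$, $q>p-1$, and
\[
\beta=\frac{p}{q+1-p},\qquad \lambda_q=\beta\big(p-2+(p-1)\beta\big),\qquad c_q=\beta^{p-2}\lambda_q .
\]
The function $U=r^{-\beta}\omega(\sigma)$ solves (\ref{pde}) when $\omega$ is a $2\pi$-periodic solution of
\begin{equation}\label{ode}
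\frac{d}{d\sigma}\Big[(\beta^2\omega^2+\omega_\sigma^2)^{\frac{p-2}2}\omega_\sigma\Big]
+\lambda_q(\beta^2\omega^2+\omega_\sigma^2)^{\frac{p-2}2}\omega+|\omega|^{q-1}\omega-c|\omega|^{p-2}\omega=0 .
\end{equation}
The main result of \cite{BJV}, Theorem 2, lists all the sign changing solutions on $S^1$, but only a part of the set $\CE^+$ of positive ones. This set is empty if $c\le c_q$. If $c>c_q$, it contains the constant $\omega_0=(c-c_q)^{1/(q+1-p)}$, and at least one function of least period $2\pi/k$ for each integer $k$ with
\begin{equation}\label{K}
1\le k<K(c):=\big(p\beta^{1-p}(c-c_q)\big)^{1/2}.
\end{equation}
Whether this function is unique up to rotation, and whether other values of $k$ occur, depends on the period function. Let $A=\beta^{-p}(c-c_q)$. Up to translation, the nonconstant positive periodic solutions of (\ref{ode}) on $\mathbb R$ are parametrized by
\[
h=A-\beta^{-p}(\min\omega)^{q+1-p}\in(0,A).
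\]
Their least period $T(h)$ tends to $2\pi/K(c)$ as $h\to0$ and to $\infty$ as $h\to A$, which explains (\ref{K}). The monotonicity of $T$ is left open in \cite[Section 4.3]{BJV}.

For $p=2$ the equation is conservative and $T$ is increasing, see \cite{BB}, \cite{Ya}, \cite{BDL}. For $p\ne2$ the closest results concern the Hamiltonian equation
\begin{equation}\label{lim}
\left(|w'|^{p-2}w'\right)'+w^q-w^{p-1}=0,
\end{equation}
which is a scaling limit of (\ref{ode}) as $c\to\infty$. Dolbeault, Garc\'ia-Huidobro and Man\'asevich \cite{DGM} proved that its period function is increasing if $p>2$. Recently Garc\'ia-Huidobro, Man\'asevich and Novoa \cite{GMN}, and Liu, Liu and Tian \cite{LLT}, proved that it has a unique critical point if $p<2$. These works start from the expression of the period as an integral over an energy level. For (\ref{ode}), the first integrals found in \cite{BJV} are limited to $p=2$ and to the Sobolev exponent $q=(3p-2)/(2-p)$.

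Our first result determines the variations of $T$ for all values of the parameters. We set
\begin{equation}\label{cstar}
c^*=\frac{2(p-1)\beta^p}{2-p}\left(1+\frac{(p-1)(p\beta+p-4)^2}{9p\beta}\right)\ \text{ if }p<2,
\qquad c^*=\infty\ \text{ if }p\geq2 .
\end{equation}

\begin{theorem}\label{T1}
Assume $p>1$, $q>p-1$ and $c>c_q$.

\noindent(i) If $c\le c^*$, then $T'>0$ on $(0,A)$.

\noindent(ii) If $c>c^*$, there exists $h^*\in(0,A)$ such that $T'<0$ on $(0,h^*)$, $T'>0$ on $(h^*,A)$, and $T''(h^*)>0$.
\end{theorem}

Our main result follows. We denote by $\mathcal N_k(c)$ the number of elements of $\CE^+$ with least period $2\pi/k$, counted up to rotation. For $p<2$ we denote by $T_\infty>0$ the minimum of the periods of the nonconstant positive periodic solutions of (\ref{lim}).

\begin{theorem}\label{T2}
Assume $p>1$, $q>p-1$ and $c>c_q$.

\noindent(i) If $c\le c^*$, in particular if $p\geq 2$, then $\mathcal N_k(c)=1$ for $k<K(c)$ and $\mathcal N_k(c)=0$ for $k\geq K(c)$.

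\noindent(ii) If $c>c^*$, then $K^*(c):=2\pi/T(h^*)>K(c)$ and
\[
\mathcal N_k(c)=\begin{cases}
1&\text{if }k\le K(c)\text{ or }k=K^*(c),\\
2&\text{if }K(c)<k<K^*(c),\\
0&\text{if }k>K^*(c).
\end{cases}
\]
The function $K^*$ is continuous and strictly increasing on $(c^*,\infty)$, it tends to $K(c^*)$ as $c\downarrow c^*$, and
\begin{equation}\label{asy}
\lim_{c\to\infty}c^{-1/p}K^*(c)=2\pi/T_\infty .
\end{equation}
\end{theorem}

Thus the list of \cite{BJV} is complete when $p\geq2$. When $p<2$ and $c$ is large it misses most of the solutions, whose total number up to rotation is equivalent to $4\pi c^{1/p}/T_\infty$. We also obtain the global bifurcation diagram. Let $c_k=c_q+k^2\beta^{p-1}/p$, so that $K(c_k)=k$.

\begin{corollary}\label{C1}
(i) If $c_k\le c^*$, then $\mathcal N_k(c)=0$ for $c\le c_k$ and $\mathcal N_k(c)=1$ for $c>c_k$.

\noindent(ii) If $c_k>c^*$, there exists $\hat c_k\in(c^*,c_k)$ such that $\mathcal N_k(c)$ equals $0$ for $c<\hat c_k$, $1$ for $c=\hat c_k$, $2$ for $\hat c_k<c<c_k$, and $1$ for $c\geq c_k$.

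\noindent(iii) One always has $c_1<c^*$. Hence $\CE^+=\{\omega_0\}$ if and only if $c_q<c\le c_1$.
\end{corollary}

For instance, if $p=3/2$ and $q=5$, then $K(c^*)^2=35/18$ and case (ii) occurs for every $k\geq2$. The last assertion of (iii) is stated in \cite[Theorem 2]{BJV}. The argument given there uses only the two limits of $T$, which do not exclude periods below $2\pi/K(c)$.

We work with a Li\'enard equation already derived in \cite[Section 3.2]{BJV}. For $p<2$, the functions $B$ and $W$ used below, and the fact that the monotonicity of $W$ governs that of the period, come from Sabatini's study of Li\'enard centers \cite{Sa}. The main difficulty is to prove that $T''>0$ at every critical point. As in the Hamiltonian case (see \cite{LLT}), we split the integral giving $T'$ where its integrand changes sign. Here the integrand is not explicit, and we control its derivative by differential inequalities along the orbit, followed from each of its two ends.

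\smallskip
\noindent The remaining sections are: 2- The dynamical system. 3- The case $p\geq2$. 4- The case $1<p<2$. 5- Back to the separable solutions.

\section{The dynamical system}

\subsection{Reduction to a Li\'enard equation}

We assume $c>c_q$ and write
\[
n=p-1,\qquad \mu=1/\beta,\qquad \delta=q+1-p=p\mu,\qquad d=c/\beta^p .
\]
Let $\omega$ be a positive solution of (\ref{ode}) and $t=\beta\sigma$. A prime on a function of $t$ denotes $d/dt$. We set
\[
\xi=\omega'/\omega,\qquad R=\sqrt{1+\xi^2},\qquad u=R^{p-2}\xi,\qquad v=\beta^{-p}\omega^\delta .
\]
Since $du/d\xi=R^{p-4}(1+n\xi^2)$, the map $\xi\mapsto u$ is an odd analytic diffeomorphism of $\mathbb R$, and we regard functions of $\xi$ as functions of $u$. Equation (\ref{ode}) is equivalent to
\begin{equation}\label{sys}
u'=a(u)-v,\qquad v'=\delta\xi v,\qquad v>0,
\end{equation}
where
\[
a=d-nR^p+(1-n)\mu R^{p-2},\qquad a(0)=A,\qquad \frac{da}{du}=-\gamma\xi,\qquad
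\gamma=\frac{npR^2+(1-n)^2\mu}{1+n\xi^2}.
\]
Eliminating $v$, we get
\begin{equation}\label{lie}
u''+f(u)u'+g(u)=0,\qquad f=(\gamma-\delta)\xi,\qquad g=\delta\xi a .
\end{equation}

\subsection{Description of the periodic orbits}

For $0<h<A$ we consider the solution of (\ref{sys}) starting from $(0,A-h)$, so that $u(0)=0$ and $u'(0)=h$. The function $a$ is even and decreases to $-\infty$ on $[0,\infty)$; we call $\bar u$ its positive zero. The following lemma is essentially contained in \cite[Section 4]{BJV}.

\begin{lemma}\label{orb}
The function $u$ has a first positive zero $\tau=\tau(h)$, which depends smoothly on $h$. On $[0,\tau]$ one has $u<\bar u$, and $u'$ has a single zero $t^*\in(0,\tau)$. These solutions give all the nonconstant periodic orbits of (\ref{sys}), each one once, and $T=2\tau/\beta$. As $h\to0$, $u(t^*)\to0$ and $T\to2\pi/K(c)$. As $h\to A$, $u(t^*)\to\bar u$ and $T\to\infty$.
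\end{lemma}

\begin{proof}
Since $u'<a(u)$, we have $u<\bar u$. As long as $u>0$, $v$ increases and $u''=-\delta\xi v<0$ at any zero of $u'$. If $u$ remained positive, $v$ would be bounded and $u$ eventually monotone, so the orbit would converge to $(0,A)$. This is impossible, because the eigenvalues $\pm i\sqrt{\delta A}$ at this point force nearby orbits to turn around it. Thus $\tau$ exists, and $u'(\tau)\ne0$ by uniqueness.

By the symmetry $(t,u,v)\mapsto(-t,-u,v)$ the orbit is closed, with least period $2\tau$ and $\min v=A-h$. Conversely, on any nonconstant periodic orbit, $u=0$ and $v<A$ at the minimum of $v$. Linearization gives $\tau\to\pi/\sqrt{\delta A}=\pi\beta/K(c)$ as $h\to0$, locally uniformly in $c$. As $h\to A$, the solution converges on bounded intervals to the one with $v\equiv0$, for which $u$ increases to $\bar u$.
\end{proof}

\section{The case $p\geq2$}

\begin{proposition}\label{pge2}
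If $p\geq2$, then $\tau'(h)>0$ for all $h\in(0,A)$.
\end{proposition}

\begin{proof}
The function $w=\partial_hu$ satisfies
\[
\mathcal Lw:=w''+fw'+(f_uu'+g_u)w=0,\qquad w(0)=0,\quad w'(0)=1,
\]
and $\tau'(h)=w(\tau)/|u'(\tau)|$. We compare it with $w_0=\xi\exp\big(-\frac13\int_0^tf\big)$. By (\ref{lie}),
\[
\frac{\mathcal Lw_0}{w_0}=\frac{\xi_{uu}}{\xi}u'^2+\frac23\Big(f_u-\frac{\xi_u}{\xi}f\Big)u'-\frac29f^2+g_u-\frac{\xi_u}{\xi}g
=-C_1\xi'^2+\frac23\gamma_\xi\,\xi\xi'-\frac19C_2\xi^2,
\]
where
\[
C_1=\frac{(p-2)(3+n\xi^2)}{R^2(1+n\xi^2)},\qquad C_2=(2\gamma+\delta)(\gamma+2\delta)\geq2(\gamma+\delta)^2 .
\]
With $C_0=p+(p-2)\mu$ we have
\[
\gamma=p+\frac{(p-2)C_0}{1+n\xi^2},\qquad
\gamma+\delta=\frac{npR^2+\mu\big(n(p-2)+2+np\xi^2\big)}{1+n\xi^2}\geq\frac{nC_0R^2}{1+n\xi^2}.
\]
If $p=2$, then $C_1=\gamma_\xi=0$. If $p>2$, then
\[
\gamma_\xi^2\le\frac{4(p-2)^2\xi^2(\gamma+\delta)^2}{R^4(1+n\xi^2)^2}\le\frac{4(p-2)(\gamma+\delta)^2}{R^2(1+n\xi^2)}<C_1C_2 .
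\]
In both cases $\mathcal Lw_0<0$ on $(0,\tau)$. If $w$ had a first zero $t_1\in(0,\tau]$, the function $(w'w_0-ww_0')\exp\int_0^tf$ would vanish at $0$, be strictly increasing on $[0,t_1]$, and be nonpositive at $t_1$. Hence $w(\tau)>0$.
\end{proof}

\section{The case $1<p<2$}

In this section $0<n<1$. A dot denotes the operator $u\,d/du$ acting on functions of $u\geq0$. We shall use the following comparison principle: if $X$ and $C$ are smooth on $[0,\infty)$, then
\begin{equation}\label{cp}
C(0)>0\ \text{ and }\ \dot X+CX\geq0\quad\Longrightarrow\quad X\geq0 .
\end{equation}
Indeed $X\exp\int_1^uC\,du/u$ is nondecreasing and tends to $0$ with $u$.

\subsection{Study of the coefficients}

Let
\[
s=\frac{n\xi^2}{1+n\xi^2}\in[0,1),\qquad \nu=1-s+\frac sn\in\Big[1,\frac1n\Big),\qquad \kappa=2(\nu-1)(1-s),\qquad V=\frac\xi u=R^{1-n},
\]
and $j_0=\nu(3-2s)$. Then
\begin{equation}\label{dots}
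\dot\xi=\nu\xi,\quad \dot s=2\nu s(1-s),\quad \dot\nu=\kappa\nu,\quad \dot V=(\nu-1)V,\quad \ddot V=(j_0-1)\dot V,
\end{equation}
and
\begin{equation}\label{gam}
\gamma=np\nu+(1-n)\mu(1-n\nu).
\end{equation}
Let $G=u^{-2}\int_0^uy\,\dot\xi(y)\,dy$, which is the odd analytic solution of $\dot G+2G=\dot\xi$. We define
\[
I=G/\xi,\qquad H=\xi-nG,\qquad \nu_G=\dot G/G,\qquad \nu_H=\dot H/H .
\]

\begin{lemma}\label{LI}
One has
\begin{equation}\label{I}
\frac13\le I\le\frac{\nu}{\nu+2}\le\frac1{2n+1},\qquad 0\le\dot I\le\frac{\nu-1}3,\qquad H\geq pG,
\end{equation}
\begin{equation}\label{nu}
\nu\le\nu_G\le2\nu-1,\qquad 0\le\nu-\nu_H\le\min\Big\{\frac{n(\nu-1)}2,\frac13\Big\}.
\end{equation}
\end{lemma}

\begin{proof}
We have $\dot I=\nu-(\nu+2)I$. As $\nu/(\nu+2)$ is increasing, (\ref{cp}) gives $I\le\nu/(\nu+2)$. For $X=I-\frac{2\nu+1}{3(\nu+2)}$ we find
\[
\dot X+(\nu+2)X=\frac{\nu-1}3-\frac{\nu\kappa}{(\nu+2)^2}\geq(\nu-1)\Big(\frac13-\frac14\Big)\geq0,
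\]
so $X\geq0$. These two bounds imply (\ref{I}). Then (\ref{nu}) follows from $\nu_G=\nu+\dot I/I$ and $\nu_H=\nu-n\dot I/(1-nI)$, because $1-nI\geq2/3$ and $1-nI\geq1-n\geq n(\nu-1)$.
\end{proof}

Set $B_1=npG$, $B_2=n\mu H$ and $B=B_1-B_2$. Since $\dot H=(1-n)\dot\xi+2nG$,
\begin{equation}\label{fi}
\dot B_1+2B_1=np\nu\xi,\qquad \dot B_2+2B_2=n\mu\big((1-n)\nu+2\big)\xi\le\delta\xi,\qquad \dot B+2B=f .
\end{equation}
Following \cite{Sa}, we introduce $\Gamma=g/u$ and $W=\Gamma-B^2$. Here $\dot\Gamma=(\nu-1)\Gamma-\delta\gamma\xi^2$, and
\begin{equation}\label{W}
W=\delta\big(dV+(1-n)\mu-n\big)-P,\qquad P=\delta n\xi^2+B^2 .
\end{equation}
When $\xi=H+nG$ is inserted in $P$, the terms in $GH$ cancel:
\begin{equation}\label{P}
P=(1+\rho)B_1^2+(1+\rho^{-1})B_2^2,\qquad \rho=n\mu/p .
\end{equation}
In particular $\dot P\geq2\nu_HP$. We put
\[
\chi=\frac{\ddot P}{\dot P},\qquad \theta=\frac{2n}{3-n},\qquad
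\Delta=\theta(\kappa+\nu-1)=\frac{2(1-n)}{3-n}\,s(3-2s),
\]
and we notice that
\begin{equation}\label{Del}
\Delta\le2s,\qquad \Delta\le(1-n)(2-s)\le2-(1+n)n\nu .
\end{equation}

\begin{lemma}\label{Lchi}
One has $2\nu+\kappa-\Delta\le\chi\le5\nu-2$.
\end{lemma}

\begin{proof}
By (\ref{P}), $\chi$ is a convex combination of $\chi_G=\nu_G+\ddot G/\dot G$ and $\chi_H=\nu_H+\ddot H/\dot H$, so it suffices to bound these two functions. First,
\[
\frac{\ddot H}{\dot H}=(1-\theta_1)(\nu+\kappa)+\theta_1\nu_G,\qquad \theta_1=\frac{2nI}{(1-n)\nu+2nI}\le\theta,
\]
because $\nu\geq3I$. With (\ref{nu}) and $n/2\le\theta$, this gives $2\nu+\kappa-\Delta\le\chi_H\le4\nu-2$.

Next let $\iota=\nu_G-\nu\in[0,\nu-1]$. From $\ddot G+2\dot G=(\nu+\kappa)(\dot G+2G)$ we get
\[
\chi_G-2\nu-\kappa=\iota+\frac{2(\kappa-\iota)}{\nu+\iota}=-\frac{\iota(2-\nu_G)-2\kappa}{\nu_G}.
\]
The middle expression is convex in $\iota$. Since $\kappa\le2(\nu-1)$, it is at most $\nu$ at $\iota=0$ and at $\iota=\nu-1$. Hence $\chi_G\le5\nu-2$. If the expression is negative, then $\nu<2$ and its absolute value is at most
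\[
(\nu-1)\frac{2-\nu-4(1-s)}{\nu}\le(\nu-1)(4s-3)\frac{2-\nu}{\nu}\le(\nu-1)\frac{s^2}{\nu^2}\le n^2(\nu-1)\le\Delta .\qedhere
\]
\end{proof}

\begin{lemma}\label{LW}
Let $\Pi=\dot P/\dot V$, so that $\dot W=(\delta d-\Pi)\dot V$. Then $\dot\Pi\geq(\nu-1)\Pi$, and $\Pi$ increases strictly from $\delta c^*/\beta^p$ to $\infty$. Moreover
\begin{equation}\label{Wd}
\dot W+\tfrac12\dot P\le(\nu-1)W .
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{dots}), Lemma \ref{Lchi} and (\ref{Del}), $\dot\Pi/\Pi=\chi+1-j_0\geq\nu-1+2s-\Delta\geq\nu-1$. Thus $\Pi/V$ is nondecreasing. As $I(0)=1/3$,
\[
\Pi(0)=\frac2{1-n}\Big(\delta n+\frac{n^2}9\big(p-(3-n)\mu\big)^2\Big)=\frac{\delta c^*}{\beta^p}.
\]
From (\ref{W}), $(\nu-1)W-\dot W\geq\dot P-(\nu-1)(P+\delta n)$. Since $\nu-1=(1-n)(1-s)\xi^2$ and $\delta n\xi^2\le P$,
\[
(\nu-1)(P+\delta n)\le\big(\nu-1+(1-n)(1-s)\big)P=(1-n)\nu P\le\nu_HP\le\tfrac12\dot P .\qedhere
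\]
\end{proof}

\subsection{First derivative of the period}

We shall follow each orbit in both directions. The function $u(\tau-t)$ solves (\ref{lie}) with $f$ replaced by $-f$. Its initial slope is $\bar h=-u'(\tau)$, and $h\mapsto\bar h$ is a diffeomorphism onto its image, being a transition map between transversals.

To treat the two families together we fix $\eps=1$ for the original one and $\eps=-1$ for the reversed one. \emph{In the rest of this section $f=\eps(\gamma-\delta)\xi$, $B=\eps(B_1-B_2)$, and $h=u'(0)$ is the parameter of the chosen family.} The functions $g,\Gamma,W,P$ do not depend on $\eps$. On $(0,\tau)$ we set
\[
\eta=u'/u,\qquad z=\eta+B,\qquad Q=z^2+W=\eta^2+2B\eta+\Gamma .
\]
Then $X'=\eta\dot X$ for any function $X$ of $u$, and (\ref{lie}) reads
\begin{equation}\label{z}
z'=-Q,\qquad\text{or}\qquad \eta'=-Q-\dot B\eta=-(\eta^2+f\eta+\Gamma).
\end{equation}

\begin{lemma}\label{Leta}
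On $(0,\tau)$,
\begin{equation}\label{eta}
\eps\delta\xi\eta<\Gamma,\qquad -\eps\gamma_0\xi\eta<\Gamma,
\end{equation}
where $\gamma_0=np\nu$. If $(1-n)\mu\le p$, one may also take $\gamma_0=\gamma$. Moreover $\Gamma+2B\eta>0$, $Q>0$ and $\eta'<0$.
\end{lemma}

\begin{proof}
It is enough to prove (\ref{eta}) for $\eps=1$. The first inequality means $u'<a$, that is $v>0$. The second means $X:=\delta a+\gamma_0u'>0$, which is clear on $[0,t^*]$. By (\ref{gam}), $\gamma_0$ is nondecreasing and $\gamma_0\le\gamma$. Hence on $[t^*,\tau]$
\[
X'+\gamma_0\xi X=\frac{d\gamma_0}{du}u'^2-(\gamma-\gamma_0)(\delta+\gamma_0)\xi u'\geq0,
\]
and $X$ stays positive. Finally (\ref{eta}) and (\ref{fi}) give $\Gamma+2B\eta>0$ and $\Gamma+f\eta>0$.
\end{proof}

With $\partial_h$ taken at fixed $t$, we define
\[
\zeta=\frac{\partial_hu}{u},\qquad \Theta=\frac{\partial_hz}{Q},\qquad \Lambda=\zeta+\eta\Theta,\qquad S=-\frac{\dot W\Lambda}{Q}.
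\]
Differentiating $(\ln u)'=z-B$ and $z'=-z^2-W$ in $h$, and using $Q'=-2zQ+\dot W\eta$, we obtain
\begin{equation}\label{var}
\zeta'=Q\Theta-\dot B\zeta,\qquad \Theta'=S,\qquad \Lambda'=-\Big(\dot B+\frac{\dot W\eta}{Q}\Big)\Lambda .
\end{equation}
We can write $u=t(\tau-t)u_1(t,h)$ with $u_1$ smooth and positive, so that $z-1/t+1/(\tau-t)$ is smooth on $[0,\tau]$. Therefore $\zeta,\Theta,\Lambda,S$ are smooth in $(t,h)$ up to $t=0$, with $\Theta=O(t^2)$ and $\zeta(0)=\Lambda(0)=1/h$. In the same way $\Theta\to\tau'(h)$ as $t\to\tau$. It follows that $\Lambda>0$ and
\begin{equation}\label{first}
\tau'(h)=\int_0^\tau S\,dt=\int_0^\tau(\Pi-\delta d)\,\frac{\dot V\Lambda}{Q}\,dt .
\end{equation}
Lemmas \ref{orb} and \ref{LW} now give the following.

\begin{proposition}\label{P1}
If $c\le c^*$, then $T'>0$ on $(0,A)$. If $c>c^*$, then $T'(h)<0$ for small $h>0$.
\end{proposition}

\subsection{Second derivative at a critical orbit}

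We now assume $c>c^*$, so that $d>0$, and we define $u_0>0$ by $\Pi(u_0)=\delta d$. Our aim is the next result.

\begin{proposition}\label{P2}
If $\tau'(h)=0$, then $\tau''(h)>0$.
\end{proposition}

We fix such an orbit; it is critical for both families. By (\ref{first}), $u(t^*)>u_0$. Let $t_0<t^*<t_1$ be the two times where $u=u_0$. Then $S>0$ on $(t_0,t_1)$, and $S<0$ on $(0,t_0)\cup(t_1,\tau)$. As $\Theta$ vanishes at $0$ and at $\tau$, it has a single zero $\bar t$ in $(0,\tau)$, and
\[
t_0<\bar t<t_1,\qquad \Theta<0\ \text{ on }(0,\bar t).
\]
The function $r=\zeta/\eta=\partial_hu/u'$ vanishes at $0$ and at $\tau$. For $t\ne t^*$, (\ref{z}) and (\ref{var}) yield
\begin{equation}\label{r}
r'=Q\Lambda/\eta^2>0,\qquad r''=(f+2\Gamma/\eta)\,r' .
\end{equation}
Since also $\zeta(t^*)=\Lambda(t^*)$, we have $\zeta>0$ on $[0,\tau)$. We introduce
\[
\phi=\dot B-2B,\qquad L=2+\frac{\ddot W}{\dot W}-\frac{2\dot W}{Q},\qquad \alpha_0(t)=-\frac1h+\int_0^t\dot\phi\,\zeta .
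\]
The product $SL$ is smooth across $t_0$, and $S'=S(L\eta-\phi)$.

\begin{lemma}\label{Lsec}
One has
\begin{equation}\label{second}
\partial_h\Theta(\bar t)=2\int_0^{\bar t}Q\Theta^2\,dt+\int_0^{\bar t}S\,(L\zeta-\alpha_0)\,dt,
\end{equation}
and
\begin{equation}\label{L}
L\geq2+\chi+\frac9{10}\,\frac{\dot P}{Q}\quad\text{on }(t_0,t_1).
\end{equation}
\end{lemma}

\begin{proof}
From $(\ln Q\Lambda)'=-2z-\dot B$ and $Q\Theta=\zeta'+\dot B\zeta$ we get
\[
(\partial_h\ln Q\Lambda)'=-2Q\Theta-\ddot B\zeta=-4Q\Theta+2\zeta'-\dot\phi\,\zeta .
\]
Also $\partial_h\ln Q=2z\Theta+\dot W\zeta/Q$. Hence, for some constant $C$,
\[
\partial_hS=S\,(L\zeta-\alpha_0-4E+C),\qquad E=z\Theta+\int_0^tQ\Theta,\qquad E'=z\Theta' .
\]
As $\Theta(0)=\Theta(\bar t)=0$, we have $\int_0^{\bar t}S=0$ and
$\int_0^{\bar t}SE=-\int_0^{\bar t}z\Theta\Theta'=-\frac12\int_0^{\bar t}Q\Theta^2$. This proves (\ref{second}).

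On $(t_0,t_1)$ we write $\dot W=-x\dot P$, with $x=1-\delta d/\Pi\in(0,1)$. By Lemma \ref{LW} and $W\le Q$, we have $\dot\Pi/\Pi\geq\nu-1\geq(\frac12-x)_+\dot P/Q$. Thus
\[
L-2-\chi=\frac{1-x}{x}\,\frac{\dot\Pi}{\Pi}+2x\frac{\dot P}{Q}\geq\Big(2x+\frac{1-x}{x}\big(\tfrac12-x\big)_+\Big)\frac{\dot P}{Q}.
\]
The factor in parentheses is at least $\sqrt6-3/2>9/10$.
\end{proof}

To estimate the last integral in (\ref{second}), we compare neighbouring orbits at shifted times. For any function $b(t)$, let
\[
D=\zeta-\eta b,\qquad \alpha=\alpha_0-\phi b .
\]
Then
\begin{equation}\label{shift}
S(L\zeta-\alpha_0)=(Sb)'+S\,(LD-b'-\alpha),\qquad \alpha'=\dot\phi D-\phi b' .
\end{equation}
One useful choice is $b=r$. The other one is
\begin{equation}\label{b}
b=\frac1\psi\int_0^t\dot\psi\,\zeta,\qquad\text{where the weight $\psi$ is either $\dot\xi$ or $u\dot P$.}
\end{equation}
Let $j=\dot\psi/\psi$, which equals $\nu+\kappa$ or $1+\chi$ respectively. With (\ref{b}), the functions $b$, $D$, $\alpha$ are smooth on $[0,\bar t]$, $b'=jD$, and $b>0$ for $t>0$.

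Moreover $D>0$. Indeed $D(0)=1/(h+hj(0))$. On $(0,t^*)$ we have $D=\eta(r-b)$ and $(\psi(r-b))'=\psi r'>0$. For $t\geq t^*$ we have $D\geq\zeta$.

Setting $Y=b+\Theta$ and $Z=QY/D$, we deduce from (\ref{z}), (\ref{var}) and (\ref{shift}) that
\begin{equation}\label{DY}
\Lambda=D+\eta Y,\qquad Y'=jD+S,\qquad D'=(Z-\dot B-j\eta)D,
\end{equation}
\begin{equation}\label{al}
\alpha(0)=-1/h,\qquad \alpha'=eD,\qquad\text{where } e=\dot\phi-j\phi .
\end{equation}
The following estimate is proved in the next two subsections.

\begin{lemma}\label{key}
For each $\eps=\pm1$, one of the two weights in (\ref{b}) gives $\alpha\le(L-j)D$ on $(t_0,\bar t]$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{P2}]
On $(0,t_0)$ we use (\ref{shift}) with $b=r$. Then $D=0$, the function $r'+\alpha$ vanishes at $t=0$, and by (\ref{r}) and Lemma \ref{Leta}
\[
(r'+\alpha)'=r''-\phi r'=2r'(\Gamma+2B\eta)/\eta>0 .
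\]
Since $Sr$ vanishes at $0$ and at $t_0$,
\[
\int_0^{t_0}S(L\zeta-\alpha_0)=-\int_0^{t_0}S\,(r'+\alpha)>0 .
\]
On $(t_0,\bar t)$ we use (\ref{shift}) with the function $b$ given by Lemma \ref{key}:
\[
\int_{t_0}^{\bar t}S(L\zeta-\alpha_0)=S(\bar t)b(\bar t)+\int_{t_0}^{\bar t}S\big((L-j)D-\alpha\big)>0 .
\]
By (\ref{second}), $\partial_h\Theta>0$ at the zero of $\Theta$, for each of the two families.

We now distinguish the families by the superscripts $\pm$. Differentiating $z^-(t,\bar h(h))=-z^+(\tau(h)-t,h)$ in $h$, we get for all $h$
\[
\tau'(h)=\Theta^+(\tau(h)-t,h)+\bar h'(h)\,\Theta^-(t,\bar h(h)).
\]
At the critical orbit, if $\bar t$ is the zero of $\Theta^+$, then $\tau-\bar t$ is the zero of $\Theta^-$. We differentiate once more, with $t$ fixed at this value, and obtain
\[
\tau''(h)=\partial_h\Theta^+(\bar t,h)+\bar h'(h)^2\,\partial_{\bar h}\Theta^-(\tau-\bar t,\bar h)>0 .\qedhere
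\]
\end{proof}

\subsection{The weight $\psi=\dot\xi$}

Here we prove Lemma \ref{key} in the cases
\[
\text{(A)}\quad \eps=1,\ \mu\geq1;\qquad\qquad \text{(B)}\quad \eps=-1,\ (1-n)\mu\le p .
\]
We take $j=\nu+\kappa$, and we set
\[
m=1+n+n^2,\qquad N=\frac{(\nu D)'}{\nu D}=Z-\dot B-\nu\eta .
\]
By (\ref{L}), Lemma \ref{Lchi} and (\ref{Del}), $L-j\geq\nu+2-\Delta\geq m\nu$ on $(t_0,\bar t]$. In view of (\ref{al}) it suffices to prove $e\le m\nu N$ on $(0,\bar t]$, since then $\alpha\le m\nu D$.

Let $\gamma_1=\delta$ in case (A), $\gamma_1=\gamma$ in case (B), and $N_0=\gamma_1\xi/2$.

\step{Step 1. $N\geq N_0$.} From (\ref{DY}),
\[
Z'=jQ-\dot W-Z(2z+Z-\dot B-j\eta).
\]
By (\ref{fi}), $f=\eps n\big((p-(1-n)\mu)\dot\xi-2\mu\xi\big)$, so that $jf-\dot f=-2\eps n\mu\kappa\xi$. Substituting $Z=N+\dot B+\nu\eta$, we find
\[
N'=\kappa\eta^2-\big((\nu+2-\kappa)N+2\eps n\mu\kappa\xi\big)\eta+(\nu+\kappa+1)\Gamma+\delta\gamma\xi^2-N^2-fN .
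\]
Consequently $X=N-N_0$ satisfies
\begin{align*}
X'+\big((\nu+2-\kappa)\eta+N+N_0+f\big)X={}&\kappa\eta^2+\kappa(\Gamma-2\eps n\mu\xi\eta)+\tfrac12\delta\gamma\xi^2+N_0^2\\
&+(\nu+1)\Gamma-\big(2\nu+2-\kappa+\dot\gamma_1/\gamma_1\big)N_0\eta .
\end{align*}
By Lemma \ref{Leta} and $2n\mu\le\delta$, we have $2\eps n\mu\xi\eta<\Gamma$ and $2N_0\eta<\Gamma$. By (\ref{gam}), $0\le\dot\gamma_1\le\kappa\gamma_1$, so the factor in front of $N_0\eta$ lies in $[0,2\nu+2]$. Hence the right-hand side is positive. As $t\to0$, $X$ is bounded and its coefficient is $3/t+O(1)$. Therefore $X\geq0$.

\step{Step 2. $e\le m\nu N_0$.} Since $\phi=f-4B$ and $B=\eps n((p+n\mu)G-\mu\xi)$,
\[
e=\eps n\xi\big(4(p+n\mu)(\kappa I-\dot I)-2\mu\kappa\big).
\]
In case (A), (\ref{I}) gives $(p+n\mu)I\le\mu$, so $e\le2n\mu\kappa\xi$. Moreover $\nu\geq2\sqrt{s(1-s)/n}\geq4s(1-s)/\sqrt n$, whence
\[
4n\kappa\le8s(1-s)\le2\sqrt n\,\nu\le p\nu .
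\]
Thus $e\le\nu N_0$.

In case (B), both $e$ and $N_0$ are affine in $\mu$ for fixed $p$ and $\xi$. It suffices to consider $\mu=0$ and $\mu=p/(1-n)$. For $\mu=0$, (\ref{I}) gives
\[
e\le\tfrac43np(\nu-1)\xi\le\tfrac13np\nu^2\xi\le\nu N_0 .
\]
For $\mu=p/(1-n)$ we have $p+n\mu=\mu$ and $\gamma=p$, and (\ref{I}) gives $e\le\frac43ps(2-s)\xi=\frac83s(2-s)N_0$. Now $m\geq1$, $m/n\geq3$ and $m+m/n\geq2+2\sqrt2>13/3$. Therefore
\begin{align*}
m\nu-\tfrac83s(2-s)&=m(1-s)^2+\Big(m+\frac mn-\frac{16}3\Big)s(1-s)+\Big(\frac mn-\frac83\Big)s^2\\
&\geq(1-s)^2-s(1-s)+\tfrac13s^2\geq0 .
\end{align*}
This proves Lemma \ref{key} in cases (A) and (B).\qed

\subsection{The weight $\psi=u\dot P$}

The remaining cases are
\[
\text{(C)}\quad \eps=1,\ \mu\le1;\qquad\qquad \text{(D)}\quad \eps=-1,\ (1-n)\mu\geq p .
\]
We take $j=1+\chi$, and we set $\Psi=B_1+B_2$ and $\Phi=\phi+\Psi$. By (\ref{P}), $\Psi^2\le P$. We begin with some inequalities between functions of $u$.

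\begin{lemma}\label{LPhi}
In cases (C) and (D),
\[
\text{(a)}\ \ \dot\Phi\le j\Phi,\qquad
\text{(b)}\ \ \dot\Psi+\dot B\geq(\nu-1)\Psi,\qquad
\text{(c)}\ \ \Psi\max\{\dot B,\Phi\}\le\tfrac12\dot P .
\]
\end{lemma}

\begin{proof}
(a) Let $F=3G-\xi\geq0$. Then $\dot F=2(\dot G-G)\geq0$ and $\dot H-H=\frac12(1-n)\dot F+F$. It follows that
\[
\Phi=\frac n2\,\big|p-(1-n)\mu\big|\,\dot F+
\begin{cases}
n\mu\big(3-(3+2n)I\big)\xi&\text{in case (C)},\\
2npG+n\mu F&\text{in case (D)}.
\end{cases}
\]
We check that each term $X$ of this sum satisfies $\dot X\le jX$. By Lemma \ref{Lchi} and (\ref{Del}),
\[
j\geq j_1:=2\nu+\kappa+1-\Delta\geq j_0+\nu-1\geq2\nu-1 .
\]
This settles the term $G$, by (\ref{nu}). It also settles the term $(3-(3+2n)I)\xi$, whose first factor is positive and nonincreasing.

Next, $\dot F+2F=2(\nu-1)\xi$, so $\ddot F+2\dot F=j_0(\dot F+2F)$. The function $j_1=\theta(\nu+2)+(1-\theta)(2\nu+\kappa+1)$ is increasing, because $2\nu+\kappa=2+2(1/n-1)s(2-s)$. Thus $X_1=j_1F-\dot F$ satisfies
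\[
\dot X_1+2X_1\geq(j_1-j_0)(\dot F+2F)\geq0 .
\]
Finally let $X_2=(j_0+\nu-1)\dot F-\ddot F=(\nu+1)\dot F-2j_0F$. Since $u\,dj_0/du\le\kappa j_0$,
\[
\dot X_2+(\nu+1-\kappa)X_2\geq\big((\nu-1)(j_0+\nu+1)-\kappa\big)\dot F\geq0 .
\]
By (\ref{cp}), $X_1\geq0$ and $X_2\geq0$, which settles the terms $F$ and $\dot F$.

\smallskip
(b) In case (C), $\Psi\le n(1+I)\xi$ and $\dot\Psi+\dot B=2np\dot G\geq2n(\nu-2I)\xi$. The claim follows from $(\nu+3)I\le\nu+1$. In case (D), $\Psi\le n\mu(G+H)\le2n\mu\xi$ and $\dot\Psi+\dot B=2n\mu\dot H\geq2n\mu(1-n)\nu\xi$. The claim follows from $n\nu\le1$.

\smallskip
(c) By (\ref{P}),
\begin{equation}\label{Pd}
\tfrac12\dot P=(1+\rho)\nu_GB_1^2+(1+\rho^{-1})\nu_HB_2^2\geq\nu_GB_1^2+\nu_HB_2^2+2\nu_HB_1B_2 .
\end{equation}
As $\nu_H\le\nu_G\le3\nu_H$, this gives $\Psi|\dot B|\le\frac12\dot P$.

In case (D), $\Phi=(3-\nu_G)B_1+(\nu_H-1)B_2$, and $B_1\le B_2$ because $\mu>1$. Since $1\le\nu_H\le\nu_G$, (\ref{Pd}) gives
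\[
\Psi\Phi\le2B_1^2+(\nu_H-1)B_2^2+2B_1B_2\le\tfrac12\dot P .
\]
In case (C), $\Phi=(\nu_G-1)B_1+(3-\nu_H)B_2$ and $\rho^{-1}\geq1+1/(n\mu)$. We write $B_2=\mu yB_1$, where $y=H/(pG)\geq1$. The equality in (\ref{Pd}) gives
\[
\frac{\frac12\dot P-\Psi\Phi}{B_1B_2}\geq\frac1{\mu y}+\frac{\nu_Hy}{n}-(\nu_G-\nu_H+2)\geq(\nu+1)\nu_H-\nu_G-1\geq\frac{(\nu+1)^2}2-2\nu\geq0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{key} in cases (C) and (D)]
By Lemma \ref{LPhi}(a),
\begin{equation}\label{e}
e\le j\Psi-\dot\Psi\le(j-\nu_H)\Psi .
\end{equation}

\step{Step 1. We claim that}
\begin{equation}\label{cone}
\alpha\le\Psi Y-\Lambda\quad\text{on }[0,\bar t].
\end{equation}
By (\ref{Wd}), $\dot W/Q\le\nu-1$. Using (\ref{DY}), (\ref{al}), (\ref{e}) and Lemma \ref{LPhi}(b), we get
\[
(\Psi Y-\alpha)'\geq\dot\Psi(D+\eta Y)+\Psi S=\Big(\dot\Psi-\frac{\dot W}{Q}\Psi\Big)\Lambda\geq-\dot B\Lambda .
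\]
On the other hand $\zeta'=-\dot B\Lambda-\eta'\Theta\le-\dot B\Lambda$, since $\eta'<0$ and $\Theta\le0$. Both $\Psi Y-\alpha$ and $\zeta$ equal $1/h$ at $t=0$, so $\Psi Y-\alpha\geq\zeta$. For $t\le t^*$ we have $\zeta\geq\Lambda$, and (\ref{cone}) follows. If $\bar t>t^*$, then $\eta\le0$ and $\dot W<0$ on $[t^*,\bar t]$. There $\Lambda'\le-\dot B\Lambda$ by (\ref{var}), and (\ref{cone}) persists.

\step{Step 2. Conclusion.} Let $\ell=1+\frac9{10}\dot P/Q$. By (\ref{L}) it suffices to prove $\alpha<\ell D$ on $[0,\bar t]$. This holds at $t=0$. Suppose that it fails, and consider the first time where $\alpha=\ell D$. At this time $(\ell D)'\le eD$. We put
\[
x=Q/\Psi^2>0,\qquad y=\dot P/\Psi^2\geq2\nu_H\geq2,\qquad\text{so that }\ \ell=1+0.9\,y/x .
\]
Since $\ell'=(\ell-1)(\chi\eta+2z-\dot W\eta/Q)$ and $j=1+\chi$, (\ref{DY}) gives
\[
\frac{(\ell D)'}{D}=Z-\dot B-j\eta+(\ell-1)\Big(Z-\Phi+\Psi+\Big(1-\frac{\dot W}{Q}\Big)\eta\Big).
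\]
By Lemma \ref{LPhi}(c),
\begin{equation}\label{lD}
\frac{(\ell D)'}{D}\geq\ell\Big(Z-\frac y2\Psi\Big)-j\eta+(\ell-1)\Big(\Psi+\Big(1-\frac{\dot W}{Q}\Big)\eta\Big).
\end{equation}
From (\ref{cone}), $\Psi Y\geq\ell D+\Lambda=(\ell+1)D+\eta Y$. In particular $Y>0$ and $Z\geq\ell x\Psi$.

\smallskip
$\bullet$ Assume $\eta\geq0$. Then $\Psi Y\geq(\ell+1)D(1+\eta/\Psi)$, that is $Z\geq(\ell+1)x(\Psi+\eta)$. We insert this bound and $\dot W/Q\le\nu-1$ in (\ref{lD}). The coefficient of $\eta$ becomes
\[
\ell(\ell+1)x+(\ell-1)(2-\nu)-j=2x+2.7y+\frac{0.9y\,(0.9y+2-\nu)}{x}-j .
\]
By (\ref{nu}), $0.9y\geq1.8\nu-0.6\geq\nu$, and by Lemma \ref{Lchi}, $j\le5\nu-1$. Hence this coefficient is at least $2x+2/x+0.4\nu-0.8>0$. Therefore $(\ell D)'/D\geq\ell(\ell x-y/2)\Psi$.

\smallskip
$\bullet$ Assume $\eta<0$. Since $\Lambda>0$, we have $|\eta|<D/Y\le\Psi/\ell$. Since $d>0$, we have $-\dot W\le\dot P$, so $1-\dot W/Q\le\ell+0.1\,y/x$. Hence the last term of (\ref{lD}) is at least $-0.1\,\Psi y/x$.

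\smallskip
In both cases, as $y\geq2$,
\[
\frac{(\ell D)'}{\Psi D}\geq\ell\Big(\ell x-\frac y2\Big)-\frac{0.1y}{x}=x+1.3y+\frac{0.36y^2-0.1y}{x}\geq\big(1.3+2\sqrt{0.31}\big)y>4.8\,\nu_H .
\]
By (\ref{nu}), $\nu_H\geq\frac34(\nu-\frac13)+\frac14\cdot\frac{\nu+1}2=\frac{7\nu-1}8$. Thus $5.8\,\nu_H>5\nu-1\geq j$. With (\ref{e}) this gives $(\ell D)'>eD$, a contradiction.
\end{proof}

\section{Back to the separable solutions}

We return to the original family of orbits, with $h\in(0,A)$.

\begin{proof}[Proof of Theorem \ref{T1}]
Part (i) is contained in Propositions \ref{pge2} and \ref{P1}. If $c>c^*$, then $T'<0$ near $0$ and $T\to\infty$ at $A$, so $T$ has a critical point. By Proposition \ref{P2} every critical point is a nondegenerate minimum. Hence there is only one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By Lemma \ref{orb}, $\mathcal N_k(c)$ is the number of roots of $T(h)=2\pi/k$. Its values follow from Theorem \ref{T1} and the two limits of $T$. It remains to study $K^*$, for $p<2$.

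\step{Step 1. Continuity.} Since $T''(h^*)>0$, both $h^*$ and $K^*$ are smooth functions of $c>c^*$. For any fixed small $h>0$ we have $T'(h)>0$ at $c=c^*$, hence also for $c$ near $c^*$. Thus $h^*\to0$ and $K^*(c)\to K(c^*)$ as $c\downarrow c^*$.

\step{Step 2. Monotonicity.} Let $d_1<d_2$. As $\bar u$ increases with $d$, to any periodic orbit for $d_1$ there corresponds one for $d_2$ with the same maximum $u^*$. On the increasing arcs, and likewise on the decreasing arcs, $X_i=u'^2$ is a function of $u$ satisfying
\[
\frac{dX_i}{du}=\mp2f\sqrt{X_i}-2g_i,\qquad X_i(u^*)=0 .
\]
Here $f$ does not depend on $d$, and $g_2>g_1$ on $(0,u^*]$. Thus $X_2-X_1$ has a negative derivative at each of its zeros in $(0,u^*]$, and so it is positive on $(0,u^*)$. The second orbit therefore has the smaller period, and $K^*$ is strictly increasing.

\step{Step 3. Behaviour as $c\to\infty$.} We set $u=d^{n/p}\hat u$, $v=d\,\hat v$, $\xi=d^{1/p}\hat\xi$, $t=d^{-1/p}\hat t$ and $h=d\,\hat h$. As $d\to\infty$, the rescaled vector field of (\ref{sys}) converges locally uniformly to that of the $C^1$ system
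\[
\hat u'=1-n|\hat\xi|^p-\hat v,\qquad \hat v'=\delta\hat\xi\hat v,\qquad \hat u=|\hat\xi|^{p-2}\hat\xi .
\]
This is (\ref{lim}), with $\hat\xi=w'/w$ and $\hat v=w^\delta$. Let $\hat\tau=d^{1/p}\tau$, and consider a sequence along which $d\to\infty$ and $\hat h\to\hat h_0\in[0,1]$.

If $0<\hat h_0<1$, the solution of (\ref{lim}) with $w(0)^\delta=1-\hat h_0$ and $w'(0)=0$ is positive and periodic, by conservation of energy. By transversality, $\hat\tau$ converges to its half-period.

If $\hat h_0=1$, the limit solution has $\hat v\equiv0$ and $\hat u>0$ for all positive times, so $\hat\tau\to\infty$.

If $\hat h_0=0$, again $\hat\tau\to\infty$. Otherwise $\hat\tau$ is bounded along a subsequence. The limit solution is the equilibrium $(0,1)$, so $\max\hat\xi\to0$, and on the orbit $W\le\delta AV=o(d^{2/p})$. But $z$ goes from $+\infty$ to $-\infty$ on $(0,\tau)$ with $z'=-z^2-W$. Hence $\tau\geq\pi(\max W)^{-1/2}$, which contradicts the boundedness of $\hat\tau$.

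It follows that $d^{1/p}\min\tau\to T_\infty/2$. Since $K^*=\pi\beta/\min\tau$ and $\beta d^{1/p}=c^{1/p}$, we obtain (\ref{asy}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
Part (i) follows directly from Theorem \ref{T2}. If $c_k>c^*$, then $K(c^*)<k<K^*(c_k)$. Hence there is a unique $\hat c_k\in(c^*,c_k)$ with $K^*(\hat c_k)=k$, and (ii) follows.

For (iii) we may assume $p<2$. With $y=p\beta$, (\ref{cstar}) gives
\[
p\beta^{1-p}(c^*-c_1)=\frac{n^2}{1-n}\Big(\frac{py}{n}+\frac29(3-n-y)^2-(1-n)\Big).
\]
If $y\geq1/2$, then $py/n>1$. If $y\le1/2$, then $(3-n-y)^2\geq(\frac32+1-n)^2\geq6(1-n)$. In both cases $c^*>c_1$, and Theorem \ref{T2} gives the last assertion.
\end{proof}

\end{document}
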